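\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,hyperref}
\usepackage{geometry}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemmaA}[theoremA]{Lemma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}

\title{Sharp regularity of isoperimetric sets with rough volume densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study isoperimetric sets in $\R^n$ for an $\alpha$-H\"older perimeter density and a volume density $f$ that need not be continuous. If $f$ is locally bounded, we prove that the boundary is of class $C^{1,\alpha/(2-\alpha)}$ outside a singular set of dimension at most $n-8$. This removes the H\"older assumption on $f$ from a theorem of Beck, Cinti and Seis. Conversely, every compact connected hypersurface of this class bounds an isoperimetric set for some such densities. For unbounded $f$ in $L^p$ or weak $L^p$, we determine the optimal H\"older exponent and the critical value of $p$, for all $n$ and $\alpha$.
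\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the isoperimetric problem with double density in $\R^n$, $n\ge2$. Throughout, the \emph{perimeter density} $h\colon\R^n\to(0,\infty)$ is continuous, and the \emph{volume density} $f\colon\R^n\to(0,\infty)$ is locally integrable and locally bounded away from zero. The last condition is automatic in the customary setting of lower semicontinuous densities. We set
\[
V_f(E)\coloneqq\int_E f\,dx,\qquad P_h(E)\coloneqq\int_{\partial^*E}h\,d\Hn,
\]
with $P_h(E)\coloneqq\infty$ unless $E$ has locally finite perimeter. A set $E$ with $0<V_f(E)<\infty$ and $P_h(E)<\infty$ is \emph{isoperimetric} if $P_h(E)\le P_h(F)$ whenever $V_f(F)=V_f(E)$. We ask how smooth the boundary of such a set has to be.

For differentiable densities the answer is classical, see Morgan \cite{Morgan}. H\"older densities, for which there is no Euler--Lagrange equation, were first treated by Cinti and Pratelli \cite{CP1,CP2} in the case $f=h$. Pratelli and Saracco extended the result of \cite{CP1} to two densities, and they needed no continuity of $f$.

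\begin{theoremA}[\cite{CP1,PS}]\label{thm:PS}
If $h\in C^{0,\alpha}_\loc(\R^n)$ with $\alpha\in(0,1]$, and $f$ is lower semicontinuous and locally bounded, then the reduced boundary of every isoperimetric set is of class $C^{1,\alpha/(2n(1-\alpha)+2\alpha)}$.
\end{theoremA}

Beck, Cinti and Seis obtained a better exponent under a stronger hypothesis on $f$.

\begin{theoremA}[\cite{BCS}]\label{thm:BCS}
If $h\in C^{0,\alpha}(\R^n)$ and $f\in C^{0,\gamma}(\R^n)$ with $\alpha,\gamma\in(0,1)$, then isoperimetric sets have $C^{1,\alpha/(2-\alpha)}$ boundary outside a set of Hausdorff dimension at most $n-8$.
\end{theoremA}

The exponent $\frac{\alpha}{2-\alpha}$ is known from non-differentiable variational integrals \cite{Phillips,GG}, and a formal computation in \cite{BCS} suggests that it is optimal here too. The authors of \cite{BCS} expected the H\"older continuity of $f$ to be superfluous, and left this open. Our first result confirms their expectation.

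\begin{theorem}\label{thm:bounded}
Let $h\in C^{0,\alpha}_\loc(\R^n)$ with $\alpha\in(0,1)$, let $f\in L^\infty_\loc(\R^n)$, and let $E$ be isoperimetric. Then $\partial^*E$ is a hypersurface of class $C^{1,\alpha/(2-\alpha)}$, relatively open in $\partial E$. The set $\partial E\setminus\partial^*E$ is empty if $n\le7$ and has Hausdorff dimension at most $n-8$ otherwise.
\end{theorem}

This is the case $p=\infty$ of our main theorem, which allows $f$ to be unbounded. Let
\begin{equation}\label{eq:exponents}
p_*\coloneqq\frac{n\big(2(n-1)-(n-3)\alpha\big)}{(n+1)\alpha},\qquad
\sigma_p\coloneqq\frac{\alpha\,(p-p_*)}{(2-\alpha)p+\alpha p_*/n},\qquad
\sigma_\infty\coloneqq\frac{\alpha}{2-\alpha}.
\end{equation}
We write $L^{p,\infty}\supset L^p$ for the weak Lebesgue space, with $L^{\infty,\infty}=L^\infty$.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1]$ and $p\in(p_*,\infty]$, with $(\alpha,p)\ne(1,\infty)$. If $h\in C^{0,\alpha}_\loc(\R^n)$ and $f\in L^{p,\infty}_\loc(\R^n)$, then the conclusion of Theorem~\ref{thm:bounded} holds with the class $C^{1,\sigma_p}$.
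\end{theorem}

In the excluded case $(\alpha,p)=(1,\infty)$, one gets $C^{1,\sigma}$ for every $\sigma<1$ by taking $p$ large. The next two results show that all the exponents are optimal. The first is a converse of Theorem~\ref{thm:bounded}. It also proves that Theorem~\ref{thm:BCS} is sharp in every dimension, even for a single density.

\begin{theorem}\label{thm:converse}
Let $\alpha\in(0,1)$ and let $E\subset\R^n$ be the bounded domain enclosed by a compact connected hypersurface of class $C^{1,\alpha/(2-\alpha)}$. There is a bounded $h\in C^{0,\alpha}(\R^n)$, $h\ge1$, such that $E$ is the unique isoperimetric set of its volume, both for $f\equiv1$ and for $f=h$.
\end{theorem}

\begin{theorem}\label{thm:example}
Let $\alpha\in(0,1]$ and $p\in[p_*,\infty)$. There are $h\in C^{0,\alpha}(\R^n)$ and a lower semicontinuous $f\in L^{p,\infty}_\loc(\R^n)$, with $f,h\ge1$, for which
\[
E=\big\{(x',x_n)\in\R^{n-1}\times\R\colon |x'|^{1+\sigma_p}+x_n^2<1\big\}
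\]
is isoperimetric.
\end{theorem}

If $p>p_*$, the boundary of this set is $C^{1,\sigma_p}$ and no better at the poles $\pm e_n$. If $p=p_*$, the poles are conical points. Since $L^{q,\infty}_\loc\subset L^p_\loc$ for $q>p$, the exponent $\sigma_p$ cannot be improved for $f\in L^p_\loc$ either, and no positive exponent works for all $f\in L^{p_*}_\loc$. We do not decide whether mere $C^1$ regularity survives in the strong space $L^{p_*}_\loc$.

For $\alpha=1$ we have $p_*=n$ and $\sigma_p=\frac{p-n}{p+1}$. This is the optimal exponent that Schmidt and Sch\"utt \cite{SS1,SS2} found in Massari's theorem on sets with variational mean curvature in $L^p$; see also \cite{SS3} for variational mean curvatures of general $C^{1,\alpha}$ domains. One might therefore guess the exponent $\min\{\frac{\alpha}{2-\alpha},\frac{p-n}{p+1}\}$ in Theorem~\ref{thm:main}. The guess is wrong: $\sigma_p$ is strictly smaller whenever $\alpha<1$ and $p<\infty$. The two kinds of roughness interact through the volume constraint.

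Let us describe the strategy of the proof. Theorem~\ref{thm:PS} rests on the $\eps$--$\eps^\beta$ property, introduced in \cite{CP1}: the volume of a set can be changed by $\eps$ at a perimeter cost of order $|\eps|^\beta$. In \cite{CP1,PS} it is proved for locally bounded $f$, with $1-\beta=\frac{1-\alpha}{n-(n-1)\alpha}$. Our main tool, Proposition~\ref{prop:fix}, is a version with the optimal exponent
\begin{equation}\label{eq:beta}
\beta\coloneqq1-\frac{2(1-\alpha)}{2n-(n-1)\alpha}
\end{equation}
and with no upper bound on $f$. This exponent corresponds to a smooth bump of width $r$ and height $t$, which has volume $r^{n-1}t$ and costs $r^{n-1}(t^2/r^2+t^\alpha)$, when the last two terms are balanced.

Unlike the results of \cite{CP1,PS}, our version requires the set to contain a ball. We therefore prove next that isoperimetric sets have interior and exterior points. The plan of first finding such points and then adjusting the volume with balls goes back to Gonzalez, Massari and Tamanini \cite{GMT}, see also Xia \cite{Xia}. Once the constraint has been removed in this way, we conclude by comparison with a frozen problem, as in \cite{GG,BCS}. No Lagrange multiplier appears.

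The paper is organized as follows:
\begin{itemize}
\item Section~\ref{sec:prelim} fixes the notation and collects the tools;
\item Section~\ref{sec:fix} contains the volume adjustment estimate;
\item in Section~\ref{sec:almost} we remove the volume constraint;
\item in Section~\ref{sec:reg} we prove Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:bounded};
\item Section~\ref{sec:opt} contains the proofs of Theorems~\ref{thm:converse} and~\ref{thm:example}.
\end{itemize}

\section{Notation and preliminaries}\label{sec:prelim}

We write $B_r(x)$ for balls in $\R^n$, $B'_r(x')$ for balls in $\R^{n-1}$, and $(w)_r$ for the mean of $w$ on $B'_r(x')$ when the center is understood. The Euclidean perimeter is denoted by $P$ and the outer normal by $\nu_E$. Inclusions hold up to null sets, and $\partial E$ means the support of $|D\chi_E|$. When a set is intersected with a hypersurface, it is replaced by its points of density one. Integrals over hypersurfaces are taken with respect to $\Hn$. We use freely the standard formulas for unions, intersections and slices of sets of finite perimeter \cite{Maggi}. The notation $A\lesssim B$ stands for $A\le CB$, and each proof specifies what $C$ may depend on.

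If $f\in L^{p,\infty}_\loc$ with $1<p\le\infty$, then $f\in L^q_\loc$ for $q<p$, and for every ball $U$ there is $C$ with
\begin{equation}\label{eq:weakLp}
V_f(A)\le C|A|^{1-1/p}\qquad\text{for all measurable }A\subset U.
\end{equation}
The exponent \eqref{eq:beta} satisfies $\frac{n-1}n<\beta\le1$. With $\theta\coloneqq\beta(1-\frac1p)$, a direct computation gives
\begin{equation}\label{eq:theta}
p_*\ge n,\qquad p>p_*\iff\theta>\frac{n-1}{n},\qquad
\sigma_p=\frac{n\theta-(n-1)}{2-\theta}\le\frac{\alpha}{2-\alpha}.
\end{equation}

We recall Tamanini's regularity theorem and a standard iteration lemma.

\begin{theoremA}[\cite{Tam1,Tam2}]\label{thm:Tam}
Let $E$ have locally finite perimeter, let $\Omega$ be open and $\eta\in(0,\frac12]$. Suppose that for some $C,r_0>0$,
\[
P(E;B_r(x))\le P(F;B_r(x))+Cr^{n-1+2\eta}
\]
whenever $x\in\Omega$, $r\le r_0$ and $E\triangle F\Subset B_r(x)$. Then near each point of $\partial^*E\cap\Omega$ the set $E$ is, after a rotation, the subgraph of a $C^{1,\eta}$ function. Moreover, $(\partial E\setminus\partial^*E)\cap\Omega$ is empty if $n\le7$ and has Hausdorff dimension at most $n-8$ otherwise.
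\end{theoremA}

\begin{lemmaA}[{\cite[Lemma III.2.1]{Giaquinta}}]\label{lem:iteration}
Let $a>b>0$ and $C_1,C_2\ge0$. There is $\eps_0=\eps_0(C_1,a,b)>0$ with the following property. If $\Phi\ge0$ is non-decreasing and
\[
\Phi(r)\le C_1\big((r/\rho)^a+\eps_0\big)\Phi(\rho)+C_2\rho^b\qquad\text{for }0<r\le\rho\le\rho_0,
\]
then $\Phi(r)\le C(C_1,a,b)\big(\rho_0^{-b}\Phi(\rho_0)+C_2\big)r^b$ for $r\le\rho_0$.
\end{lemmaA}

We also need Gagliardo's inequality in a form adapted to a foliation.

\begin{lemma}\label{lem:gagliardo}
Let $\Omega\subset\R^n$ be open and let $\phi\in C^1(\Omega)$ satisfy $|D\phi|=1$ and $\partial_n\phi\ge\frac14$. Assume that $\Psi(x)\coloneqq(x',\phi(x))$ is injective on $\Omega$. If $w\in BV(\R^n)$ has its support in $\Omega$, then
\[
\|w\|_{L^{n/(n-1)}}^n\le C(n)\,|Dw|(\Omega)\,\big(|D^\top w|(\Omega)\big)^{n-1},\qquad D^\top w\coloneqq(I-D\phi\otimes D\phi)Dw.
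\]
\end{lemma}

\begin{proof}
By cutting off at infinity and mollifying, we may assume that $w\in C^1_c(\Omega)$. The map $\Psi$ is a diffeomorphism with Jacobian in $[\frac14,1]$. The function $\tilde w\coloneqq w\circ\Psi^{-1}$ satisfies
\[
(\partial_n\tilde w)\circ\Psi=\frac{\partial_nw}{\partial_n\phi},\qquad
(\partial_i\tilde w)\circ\Psi=Dw\cdot\Big(e_i-\frac{\partial_i\phi}{\partial_n\phi}e_n\Big)\quad(i<n).
\]
The vector in parentheses is orthogonal to $D\phi$ and has length at most $4$. Now apply Gagliardo's inequality $\|\tilde w\|^n_{L^{n/(n-1)}}\le\prod_{i=1}^n\|\partial_i\tilde w\|_{L^1}$.
\end{proof}

\section{Adjusting the volume at optimal cost}\label{sec:fix}

Let $U$ be an open ball and let $U^+$ be the concentric ball whose radius is larger by $3$. We fix $\alpha\in(0,1]$ and $M\ge1$ such that
\begin{equation}\label{eq:M}
\frac1M\le h\le M\quad\text{and}\quad f\ge\frac1M\quad\text{in }U^+,\qquad [h]_{C^{0,\alpha}(U^+)}\le M.
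\end{equation}
No upper bound on $f$ is needed in this section, apart from $f\in L^1(U^+)$.

\begin{proposition}[Volume adjustment]\label{prop:fix}
There are $c_*,C_*>0$, depending only on $n,\alpha,M$, with the following property. Let $P_h(F)<\infty$ and $B_s(x_0)\subset F$ for some $x_0\in U$ and $s\in(0,1]$. If
\[
0<\eps\le c_*s^n\qquad\text{and}\qquad\eps<V_f(U\setminus F),
\]
then there is a set $F'$ with $F\subset F'\subset F\cup U^+$ such that
\[
V_f(F'\setminus F)=\eps,\qquad P_h(F')\le P_h(F)+C_*\Big(\frac\eps s+\eps^\beta\Big).
\]
\end{proposition}

By passing to complements, one can in the same way remove volume from a set whose complement contains a ball. The idea of the proof is to push a ball slightly through the boundary. This may fail to collect enough volume if the complement is thin at the contact point. An auxiliary minimization rules that out.

\begin{proof}
Implicit constants depend only on $n,\alpha,M$.

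\emph{Step 1: Scales.} Set
\[
R\coloneqq\min\{s,\eps^{1-\beta}\},\qquad\delta\coloneqq(\eps/R^n)^{2/(n+1)},\qquad t\coloneqq\delta R,
\]
so that $\eps=(Rt)^{(n-1)/2}\,t$. It suffices to find $F'$ with $P_h(F')-P_h(F)\lesssim\eps/R$. Since $n(1-\beta)<1$, we can make $\delta$ as small as we wish by choosing $c_*$ small. We require $2M^2\delta\le1$ and $100L\delta\le1$, where $L=L(n,\alpha,M)\ge1$ is fixed in Step~5. By \eqref{eq:beta} we have $\eps^{2(1-\alpha)}\ge R^{2n-(n-1)\alpha}$. Together with $t^{n+1}=\eps^2R^{1-n}$, this gives $t^{1-\alpha}\ge R$, that is,
\begin{equation}\label{eq:scales}
t^{\alpha-1}\le\frac1R,\qquad t^\alpha\le\delta.
\end{equation}

\emph{Step 2: An auxiliary problem.} Let $\Lambda=\Lambda(n,M)$ be the constant in \eqref{eq:key} below. Let $G$ minimize
\begin{equation}\label{eq:aux}
P_h(G)-\frac\Lambda R|G\setminus F|\qquad\text{subject to}\qquad F\subset G\subset F\cup U^+,\quad V_f(G\setminus F)\le\eps.
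\end{equation}
A minimizer exists by the direct method, since $P_h$ is lower semicontinuous and $f\in L^1(U^+)$. Comparison with $F$ yields
\begin{equation}\label{eq:PG}
P_h(G)\le P_h(F)+\Lambda M\eps/R.
\end{equation}
If $V_f(G\setminus F)=\eps$, we take $F'=G$. So assume that $V_f(G\setminus F)<\eps$.

\emph{Step 3: A touching ball.} Let $Z$ be the closed set of points all of whose neighborhoods meet $\R^n\setminus G$ in positive measure. It meets $U$, because $V_f(U\setminus G)>0$, and $\dist(x_0,Z)\ge R$. By continuity there is $x_1\in U$ with $\dist(x_1,Z)=R$. Choose coordinates in which $x_1=-Re_n$ and $0\in Z$. Thus $B_R(-Re_n)\subset G$. With $y\coloneqq-\frac R2e_n$ and $0\le\tau\le Lt\le R/100$, define
\[
B^\tau\coloneqq B_{R/2+\tau}(y),\qquad G_\tau\coloneqq G\cup B^\tau,\qquad A_\tau\coloneqq B^\tau\setminus G,\qquad m(\tau)\coloneqq|A_\tau|.
\]
Then $m(0)=0$, and $m(\tau)>0$ for $\tau>0$ because $0\in Z\cap B^\tau$. Every point of $\overline{B^\tau}\setminus B_R(-Re_n)$ satisfies $|x|^2+Rx_n\le R\tau+\tau^2$ and $|x|^2+2Rx_n\ge0$, hence $|x|^2\le4R\tau$. Therefore $A_\tau\subset B_{R/5}(0)$ and, for a.e.\ $\tau$,
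\begin{equation}\label{eq:cap}
m'(\tau)=\Hn(\partial B^\tau\setminus G)\lesssim(R\tau)^{(n-1)/2},\qquad m(\tau)\lesssim(R\tau)^{(n-1)/2}\tau.
\end{equation}

\emph{Step 4: The cost of $G_\tau$.} Let $\phi(x)\coloneqq|x-y|$ and $X\coloneqq D\phi$. On $A_\tau$ we have $0\le\Div X\le2(n-1)/R$. For a.e.\ $\tau$, the reduced boundary of $A_\tau$ consists of $\partial B^\tau\setminus G$, with outer normal $X$, and of $\Gamma_\tau\coloneqq\partial^*G\cap B^\tau$, with outer normal $-\nu_G$. Put
\[
\cE(\tau)\coloneqq\int_{\Gamma_\tau}(1-X\cdot\nu_G).
\]
The divergence theorem on $A_\tau$ gives $\int_{\Gamma_\tau}X\cdot\nu_G\le m'$, and so
\begin{equation}\label{eq:PA}
P(A_\tau)=m'+\Hn(\Gamma_\tau)\le2m'+\cE.
\end{equation}
Let $h_t$ be a standard mollification of $h$ at scale $t$. By \eqref{eq:M} and \eqref{eq:scales}, on $\overline{B^\tau}$ we have $|h-h_t|\le M\delta$ and $|Dh_t|\le C(n)M/R$. Hence
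\begin{align*}
P_h(G_\tau)-P_h(G)&=\int_{\partial^*A_\tau}hX\cdot\nu_{A_\tau}-\int_{\Gamma_\tau}h\,(1-X\cdot\nu_G)\\
&\le\int_{A_\tau}\Div(h_tX)\,dx+M\delta P(A_\tau)-\frac{\cE}M.
\end{align*}
Using \eqref{eq:PA} and $M\delta\le\frac1{2M}$, we obtain, for a.e.\ $\tau\le Lt$,
\begin{equation}\label{eq:key}
P_h(G_\tau)-P_h(G)+\frac{\cE(\tau)}{2M}\le\frac\Lambda R\,m(\tau)+2M\delta\,m'(\tau).
\end{equation}
Here $\Lambda$ depends only on $n$ and $M$, so Step~2 is not circular. By \eqref{eq:cap}, the right-hand side is at most $CL^{(n+1)/2}\eps/R$. By \eqref{eq:PG} and lower semicontinuity,
\[
P_h(G_\tau)\le P_h(F)+CL^{(n+1)/2}\eps/R\qquad\text{for \emph{every} }\tau\in[0,Lt].
\]
The function $\tau\mapsto V_f(G_\tau\setminus F)$ is continuous. If it reaches $\eps$ at some $\tau\le Lt$, then $F'=G_\tau$ is the required set.

\emph{Step 5: The volume $\eps$ is reached.} Suppose not. Then every $G_\tau$ with $\tau\le Lt$ is admissible in \eqref{eq:aux}, so $P_h(G_\tau)-P_h(G)\ge\frac\Lambda Rm(\tau)$. Now \eqref{eq:key} gives $\cE\le4M^2\delta m'$, and \eqref{eq:PA} gives $P(A_\tau)\le4m'$. Since $1-(X\cdot\nu_G)^2\le2(1-X\cdot\nu_G)$, the Cauchy--Schwarz inequality yields
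\[
|D^\top\chi_{A_\tau}|(\R^n)=\int_{\Gamma_\tau}\sqrt{1-(X\cdot\nu_G)^2}\le\big(2\cE\,\Hn(\Gamma_\tau)\big)^{1/2}\lesssim\delta^{1/2}m'.
\]
In $B_{R/4}(0)$ we have $\partial_n\phi\ge\frac13$. Thus Lemma~\ref{lem:gagliardo} applies to $\chi_{A_\tau}$ and shows that
\[
m^{n-1}\lesssim\delta^{(n-1)/2}(m')^n\qquad\text{a.e.\ in }(0,Lt).
\]
As $m>0$ there, we can integrate this inequality and get
\[
m(Lt)\ge c\,\delta^{-(n-1)/2}(Lt)^n=c\,L^n\eps,
\]
with $c>0$ independent of $L$. On the other hand, $m(Lt)\le MV_f(G_{Lt}\setminus F)<M\eps$. This is a contradiction if we fix $L$ with $cL^n\ge M$.
\end{proof}

Lemma~\ref{lem:outer} below shows that $\beta$ cannot be increased in Proposition~\ref{prop:fix}, even if $f\equiv1$ and $F$ is a ball.

\section{Removing the volume constraint}\label{sec:almost}

In this section and the next, we work under the assumptions of Theorem~\ref{thm:main}, and $E$ is an isoperimetric set. We may assume that $|\R^n\setminus E|>0$, since otherwise $\partial E$ is empty. Constants may depend on $E$, on the densities and on the bounded region under consideration.

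\begin{lemma}[Interior and exterior points]\label{lem:points}
Both $E$ and $\R^n\setminus E$ contain a ball.
\end{lemma}

\begin{proof}
Fix $q\in(p_*,p)$. Then $f\in L^q_\loc$ and, by \eqref{eq:theta}, $q>n$ and $\beta(1-\frac1q)>\frac{n-1}n$. Choose Lebesgue points $x_0,x_1$ of $f^q$ at which $E$ has density $1$ and $0$, respectively. Let $U$ be a ball containing both, and let $M$ be as in \eqref{eq:M}. For small $s>0$ put
\[
A_0(s)\coloneqq B_s(x_0)\setminus E,\quad A_1(s)\coloneqq B_s(x_1)\cap E,\quad m_i\coloneqq|A_i|,\quad v_i\coloneqq V_f(A_i),\quad v\coloneqq\max\{v_0,v_1\}.
\]
These functions of $s$ are absolutely continuous, with $m_i\le Mv_i$ and $m_i'\le Mv_i'$. The choice of the points and H\"older's inequality give
\begin{equation}\label{eq:leb}
m_i(s)=o(s^n),\qquad v_i(s)\lesssim s^{n/q}m_i(s)^{1-1/q},\qquad v(s)=o(s^n)\qquad\text{as }s\to0.
\end{equation}
We must show that $v(s)=0$ for some $s>0$. Suppose that $v>0$.

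We claim that for a.e.\ small $s$, and for an index $i$ with $v_i(s)=v(s)$,
\begin{equation}\label{eq:exchange}
m_i^{(n-1)/n}\lesssim m_i'+\frac vs+v^\beta.
\end{equation}
We treat $i=0$; for $i=1$ one exchanges $E$ with its complement. Choose $s'\in(s/2,s)$ with $\Hn(E\cap\partial B_{s'}(x_1))\le2m_1(s)/s\lesssim v(s)/s$, and let
\[
F\coloneqq\big(E\cup B_s(x_0)\big)\setminus B_{s'}(x_1).
\]
Then
\[
P_h(F)\le P_h(E)-\tfrac1MP(E;B_s(x_0))+C\big(m_0'(s)+v(s)/s\big),
\]
and $\eps\coloneqq V_f(F)-V_f(E)=v(s)-v_1(s')$ lies in $[0,v(s)]$. The complement of $F$ contains $B_{s/2}(x_1)$. For small $s$, \eqref{eq:leb} gives $\eps\le c_*(s/2)^n$ and $\eps<V_f(B_s(x_0))\le V_f(U\cap F)$. By Proposition~\ref{prop:fix} we can therefore remove the volume $\eps$ from $F$ at a cost $\lesssim v/s+v^\beta$. Since $E$ is isoperimetric, it follows that
\[
P(E;B_s(x_0))\lesssim m_0'+v/s+v^\beta.
\]
As $P(A_0(s))=P(E;B_s(x_0))+m_0'(s)$ for a.e.\ $s$, the Euclidean isoperimetric inequality gives \eqref{eq:exchange}.

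By \eqref{eq:leb},
\[
\frac vs\lesssim m_i^{(n-1)/n}\Big(\frac{m_i}{s^n}\Big)^{\frac1n-\frac1q},\qquad v^\beta\lesssim m_i^{\beta(1-1/q)}.
\]
Both terms are $o(m_i^{(n-1)/n})$ and can be absorbed in \eqref{eq:exchange}. Since $v'=v_i'$ a.e.\ on $\{v=v_i\}$, we obtain $m_i^{(n-1)/n}\lesssim v'$. Using \eqref{eq:leb} once more, with $\gamma\coloneqq\frac{q(n-1)}{n(q-1)}<1$, we find
\[
(v^{1-\gamma})'\ge c\,s^{-\frac{n-1}{q-1}}=c\,s^{n(1-\gamma)-1}\qquad\text{for a.e.\ small }s,
\]
where $c>0$. Integration gives $v(s)\gtrsim s^n$, which contradicts \eqref{eq:leb}.
\end{proof}

\begin{proposition}[Unconstrained almost minimality]\label{prop:almost}
For every bounded open set $\Omega$ there are $C,r_0>0$ such that
\begin{equation}\label{eq:almost}
P_h(E)\le P_h(F)+C|E\triangle F|^\theta,\qquad\theta=\beta\Big(1-\frac1p\Big),
\end{equation}
whenever $x\in\Omega$, $r\le r_0$ and $E\triangle F\Subset B_r(x)$.
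\end{proposition}

\begin{proof}
By Lemma~\ref{lem:points}, $E$ and its complement contain balls of some radius $4s\le1$. Let $U$ be a ball containing them and the $1$-neighborhood of $\Omega$. If $r_0\le s$, each of the two balls contains a ball of radius $s$ that is disjoint from $B_r(x)$. So $F\cap U$ and $U\setminus F$ both contain a ball of radius $s$. By \eqref{eq:weakLp},
\[
\eps\coloneqq|V_f(F)-V_f(E)|\lesssim|E\triangle F|^{1-1/p},
\]
which is small if $r_0$ is small. We may assume that $P_h(F)<\infty$ and $\eps>0$. Proposition~\ref{prop:fix}, applied to $F$ or to its complement, gives a set $F'$ with $V_f(F')=V_f(E)$ and $P_h(F')\le P_h(F)+C\eps^\beta$. Since $P_h(E)\le P_h(F')$, the claim follows.
\end{proof}

\section{Proof of the regularity result}\label{sec:reg}

From now on, $f$ enters only through \eqref{eq:almost}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\sigma=\sigma_p$. Our assumptions give $\frac{n-1}n<\theta<1$ and $0<\sigma<1$.

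\emph{Step 1: Initial regularity.} Taking $F=E\setminus B_r(x)$ in \eqref{eq:almost}, we get $P(E;B_r(x))\lesssim r^{n-1}$ for small $r$, locally uniformly in $x$. Now let $E\triangle F\Subset B_r(x)$ and $P(F;B_r(x))\le P(E;B_r(x))$. Freezing $h$ at $x$ in \eqref{eq:almost} gives
\[
P(E;B_r(x))-P(F;B_r(x))\lesssim r^{n-1+\alpha}+r^{n\theta}.
\]
So Theorem~\ref{thm:Tam} applies with $\eta\coloneqq\frac12\min\{\alpha,n\theta-n+1\}$. This proves the assertions on the singular set. Near a given point of $\partial^*E$, the set $E$ is the subgraph of some $u\in C^{1,\eta}(\overline{B'_{2R}(0)})$. It remains to show that $u\in C^{1,\sigma}$ near $0$.

\emph{Step 2: Comparison.} Fix $y'\in B'_R(0)$ and a small $\rho>0$. Below, $B'_\rho=B'_\rho(y')$, and constants do not depend on $y'$ or $\rho$. Set
\[
a(z)\coloneqq\sqrt{1+|z|^2},\qquad\xi\coloneqq(Du)_\rho,\qquad\Phi(\rho)\coloneqq\int_{B'_\rho}|Du-(Du)_\rho|^2\,dx'.
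\]
Let $v$ solve the uniformly elliptic problem with constant coefficients
\[
\Div\big(D^2a(\xi)Dv\big)=0\quad\text{in }B'_\rho,\qquad v=u\quad\text{on }\partial B'_\rho.
\]
Subtract an affine function with gradient $\xi$ and rescale. The energy estimate and the global Schauder estimate \cite[Theorems 8.33 and 8.34]{GT} then give $v\in C^{1,\eta}(\overline{B'_\rho})$ and
\begin{equation}\label{eq:v}
\int_{B'_\rho}|Dv-\xi|^2\,dx'\lesssim\Phi(\rho),\qquad\|Dv-\xi\|_{L^\infty(B'_\rho)}\lesssim\rho^\eta.
\end{equation}
Define $\cD\ge0$ by $\int_{B'_\rho}|Du-Dv|^2\,dx'=\rho^{n-1}\cD^2$. By the Poincar\'e and Jensen inequalities,
\begin{equation}\label{eq:poinc}
\int_{B'_\rho}|u-v|\,dx'\lesssim\rho^n\cD,\qquad\int_{B'_\rho}|u-v|^\alpha\,dx'\lesssim\rho^{n-1}(\rho\cD)^\alpha.
\end{equation}

Replacing $u$ by $v$ over $B'_\rho$ changes $E$ only in a ball of radius $C\rho$. Thus \eqref{eq:almost} yields
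\[
\int_{B'_\rho}\big(h(x',u)a(Du)-h(x',v)a(Dv)\big)\,dx'\lesssim(\rho^n\cD)^\theta.
\]
With $h_0\coloneqq h(y',u(y'))$, the integrand equals
\[
h_0\big(a(Du)-a(Dv)\big)+\big(h(x',u)-h_0\big)\big(a(Du)-a(Dv)\big)+\big(h(x',u)-h(x',v)\big)a(Dv).
\]
We have $|h(x',u)-h_0|\lesssim\rho^\alpha$, the function $a$ is Lipschitz, and $Dv$ is bounded. With \eqref{eq:poinc} we conclude that
\begin{equation}\label{eq:upper}
\rho^{1-n}\int_{B'_\rho}\big(a(Du)-a(Dv)\big)\,dx'\lesssim\rho^\alpha\cD+\rho^\alpha\cD^\alpha+\rho^{n\theta-n+1}\cD^\theta.
\end{equation}

For a lower bound, note that $a$ is uniformly convex on bounded sets, so that for some $c>0$
\[
a(Du)-a(Dv)\ge Da(Dv)\cdot(Du-Dv)+c\,|Du-Dv|^2.
\]
By \eqref{eq:v}, $Da(Dv)$ differs from $Da(\xi)+D^2a(\xi)(Dv-\xi)$ by at most $C\rho^\eta|Dv-\xi|$. The latter field is divergence free, so its integral against $Du-Dv$ vanishes. Hence
\begin{equation}\label{eq:lower}
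\rho^{1-n}\int_{B'_\rho}\big(a(Du)-a(Dv)\big)\,dx'\ge c\,\cD^2-C\rho^\eta\big(\rho^{1-n}\Phi(\rho)\big)^{1/2}\cD.
\end{equation}
From \eqref{eq:upper}, \eqref{eq:lower} and Young's inequality we obtain
\[
\cD^2\lesssim\rho^{2\eta}\rho^{1-n}\Phi(\rho)+\rho^{2\alpha}+\rho^{\frac{2\alpha}{2-\alpha}}+\rho^{\frac{2(n\theta-n+1)}{2-\theta}}.
\]
By \eqref{eq:theta} the last term equals $\rho^{2\sigma}$, and it dominates the two preceding ones. Therefore
\begin{equation}\label{eq:error}
\int_{B'_\rho}|Du-Dv|^2\,dx'\lesssim\rho^{2\eta}\Phi(\rho)+\rho^{n-1+2\sigma}.
\end{equation}

\emph{Step 3: Decay.} The interior estimate for equations with constant coefficients \cite[Chapter III]{Giaquinta} and \eqref{eq:v} give $\int_{B'_r}|Dv-(Dv)_r|^2\,dx'\lesssim(r/\rho)^{n+1}\Phi(\rho)$ for $r\le\rho$. Combined with \eqref{eq:error}, this shows that
\[
\Phi(r)\lesssim\Big(\Big(\frac r\rho\Big)^{n+1}+\rho^{2\eta}\Big)\Phi(\rho)+\rho^{n-1+2\sigma}\qquad\text{for }0<r\le\rho\le\rho_0.
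\]
The function $\Phi$ is non-decreasing and $\sigma<1$. If $\rho_0$ is small, Lemma~\ref{lem:iteration} gives $\Phi(r)\lesssim r^{n-1+2\sigma}$, uniformly in $y'$. By Campanato's criterion \cite[Chapter III]{Giaquinta}, $Du$ is $\sigma$-H\"older continuous near $0$.
\end{proof}

\section{Optimality of the exponents}\label{sec:opt}

Both constructions use calibrations. We begin with the converse of Theorem~\ref{thm:bounded}.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $\sigma=\frac\alpha{2-\alpha}$. Using a partition of unity, choose $\phi\in C^{1,\sigma}(\R^n)$, equal to $1$ outside a ball, with $E=\{\phi<0\}$, $\partial E=\{\phi=0\}$ and $D\phi\neq0$ on $\partial E$. We show that
\[
h\coloneqq1+L|\phi|^\alpha
\]
has the required property for large $L\ge1$. No constant below depends on $L$.

\emph{Step 1: The calibration.} Let $\phi_\ell$ be the mollification of $\phi$ at scale $\ell$, and set $N(x,\ell)\coloneqq D\phi_\ell(x)/|D\phi_\ell(x)|$. For $x$ near $\partial E$ and small $\ell$, the standard estimates for mollifiers give
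\[
\big|D\phi-|D\phi|N\big|\lesssim\ell^\sigma,\qquad|D_xN|+|\partial_\ell N|\lesssim\ell^{\sigma-1}.
\]
Since $\partial_\ell N\perp N$, we also have $|\partial_\ell N\cdot D\phi|\lesssim\ell^{2\sigma-1}$. Now choose $\ell(x)\coloneqq|\phi(x)|^{1-\alpha/2}$, so that $\ell^\sigma=|\phi|^{\alpha/2}$ and $\ell^{\sigma-1}=|\phi|^{\alpha-1}$. The unit vector field $X(x)\coloneqq N(x,\ell(x))$ extends continuously to $\partial E$, where it equals $\nu_E$. Off $\partial E$ it is of class $C^1$, with
\[
|DX|\lesssim|\phi|^{\alpha/2-1},\qquad|\Div X|\lesssim\ell^{\sigma-1}+|\phi|^{-\alpha/2}|\partial_\ell N\cdot D\phi|\lesssim|\phi|^{\alpha-1}.
\]
Also $X\cdot D\phi\ge c>0$ near $\partial E$. For $K>0$ it follows that
\[
\sgn(\phi)\Div\big((1+K|\phi|^\alpha)X\big)\ge|\phi|^{\alpha-1}\big(c\alpha K-C(1+K|\phi|^\alpha)\big).
\]
Fix $K$ large and then $\delta>0$ small, so that this is non-negative on $\{0<|\phi|<2\delta\}$. We also require that
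\begin{equation}\label{eq:c0}
|\{|\phi|<\delta\}|<\frac{c_0}2,\qquad\text{where}\qquad c_0\coloneqq\frac{\int_E|\phi|^\alpha\,dx}{1+\|\phi\|_{L^\infty}^\alpha}\le|E|.
\end{equation}
Let $\zeta\in C^\infty_c((-2\delta,2\delta);[0,1])$ equal $1$ on $[-\delta,\delta]$, and put $Y\coloneqq\zeta(\phi)(1+K|\phi|^\alpha)X$. This field is continuous, compactly supported and in $W^{1,1}(\R^n)$. Hence the divergence theorem holds for $Y$ on every set $F$ of locally finite perimeter. Moreover, $\Div Y$ is bounded on $\{|\phi|>\delta\}$. Since $h\ge|Y|+(L-K)|\phi|^\alpha$ and $Y=\nu_E$ on $\partial E$, we get
\begin{equation}\label{eq:calib}
\begin{aligned}
P_h(F)-P_h(E)&\ge(L-K)\int_{\partial^*F}|\phi|^\alpha+\int_{\R^n}(\chi_F-\chi_E)\Div Y\,dx\\
&\ge(L-K)\int_{\partial^*F}|\phi|^\alpha-C\,\big|(E\triangle F)\cap\{|\phi|>\delta\}\big|.
\end{aligned}
\end{equation}

\emph{Step 2: Minimality.} Let $f\equiv1$ or $f=h$, and suppose that $V_f(F)=V_f(E)$ and $P_h(F)\le P_h(E)=P(E)$. In both cases
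\[
c_0\le\frac{V_f(E)}{\sup f}\le|F|<\infty,\qquad I\coloneqq\int_{\partial^*F}|\phi|^\alpha\le\frac{P(E)}L.
\]
By the Jordan--Brouwer theorem, $E$ and $\R^n\setminus\overline E$ are connected. So there are connected smooth open sets $\Omega^-\subset E$ and $\Omega^+\subset\R^n\setminus\overline E$, at positive distance from $\partial E$, with $\{\pm\phi\ge\delta\}\subset\Omega^\pm$. We have $P(F;\Omega^\pm)\lesssim I$. The relative isoperimetric inequalities in the exterior domain $\Omega^+$ and in the bounded domain $\Omega^-$ give
\[
|F\cap\Omega^+|+\min\big\{|\Omega^-\cap F|,|\Omega^-\setminus F|\big\}\lesssim I^{n/(n-1)}.
\]
If the minimum were $|\Omega^-\cap F|$, then \eqref{eq:c0} would give $|F|<c_0$ for large $L$, which is false. Thus $|(E\triangle F)\cap\{|\phi|>\delta\}|\lesssim I^{n/(n-1)}\lesssim I$. Inserting this in \eqref{eq:calib}, we find $(L-K-C)I\le0$, so $I=0$ for large $L$. Then $\chi_F$ is constant on $E$ and on $\R^n\setminus\overline E$. Since $0<|F|<\infty$, this means that $F=E$.
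\end{proof}

For Theorem~\ref{thm:example} we need a lower bound that matches Proposition~\ref{prop:fix}.

\begin{lemma}[Cost of adding volume]\label{lem:outer}
Let $E$ be open and convex with $B_{1/2}(0)\subset E\subset B_1(0)$. Let $d\coloneqq\dist(\cdot,E)$ and $h\coloneqq1+d^\alpha$, where $\alpha\in(0,1]$. If $G\supset E$ has finite measure, then $\cD\coloneqq P_h(G)-P(E)\ge0$. If moreover $\cD\le P(E)$, then
\[
|G\setminus E|^\beta\le C(n,\alpha)\,\cD.
\]
\end{lemma}

\begin{proof}
Constants depend only on $n$ and $\alpha$, and we may assume that $P_h(G)<\infty$. On $\{d>0\}$ the unit field $X\coloneqq Dd$ is locally Lipschitz, with $0\le\Div X\le(n-1)/d$. For $s>0$ let
\[
A_s\coloneqq G\cap\{d>s\},\qquad\Gamma_s\coloneqq\partial^*G\cap\{d>s\},\qquad S(s)\coloneqq\Hn(G\cap\{d=s\}).
\]
For a.e.\ $s$, the divergence theorem on $A_s$ gives $S(s)\le\int_{\Gamma_s}X\cdot\nu_G$. Since $E$ is convex and contained in $G\setminus A_s$,
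\[
P(E)\le P(G\setminus A_s)=P(G)-\Hn(\Gamma_s)+S(s).
\]
It follows that, for a.e.\ $s$,
\begin{equation}\label{eq:deficit}
\int_{\Gamma_s}(1-X\cdot\nu_G)+\int_{\partial^*G}d^\alpha\le\cD,\qquad S(s)\le\Hn(\Gamma_s)\le\cD s^{-\alpha}.
\end{equation}
In particular $\cD\ge0$. By the coarea formula and Fubini's theorem, for every $t>0$,
\begin{equation}\label{eq:layer}
|G\cap\{0<d\le t\}|=\int_0^tS(s)\,ds\le t^{1-\alpha}\int_0^\infty s^{\alpha-1}\Hn(\Gamma_s)\,ds\le\frac{t^{1-\alpha}\cD}\alpha.
\end{equation}
This settles the case $\cD=0$. If $\cD\le P(E)$, then $|G|\lesssim1$ by the isoperimetric inequality. So it suffices to treat small $\cD>0$.

Define $t$ by $t^{\alpha+(n-1)(1-\alpha/2)}=\cD$, and pick $s\in(t/2,t)$ for which the above holds. Let $D^\top$ refer to the level sets of $d$. From \eqref{eq:deficit} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:As}
P(A_s)\lesssim\cD t^{-\alpha}=t^{(n-1)(1-\alpha/2)},\qquad|D^\top\chi_{A_s}|(\R^n)\lesssim\cD t^{-\alpha/2}.
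\end{equation}

The inclusions for $E$ imply $X\cdot x\ge\frac12+d\ge\frac{|x|}2$. Hence $X\cdot e\ge\frac14$ on
\[
\Omega_e\coloneqq\Big\{x\notin\overline E\colon\Big|\frac x{|x|}-e\Big|<\frac14\Big\}
\]
for every unit vector $e$. As $d$ is convex, it is injective on the intersection of $\Omega_e$ with any line parallel to $e$. So Lemma~\ref{lem:gagliardo} holds in $\Omega_e$ with $\phi=d$, after a rotation. We apply it to the functions $\zeta_j\chi_{A_s}$, where $(\zeta_j)$ is a finite, smooth, $0$-homogeneous partition of unity subordinate to such cones. This gives
\[
|A_s|^{n-1}\lesssim\big(P(A_s)+|A_s|\big)\big(|D^\top\chi_{A_s}|(\R^n)+|A_s|\big)^{n-1}.
\]
For small $\cD$, the perimeter $P(A_s)$ is small by \eqref{eq:As}. Then $|A_s|\le P(A_s)$ by the isoperimetric inequality, and the term $|A_s|$ in the last factor can be absorbed. We obtain
\[
|A_s|^{n-1}\lesssim\cD^nt^{-\alpha(n+1)/2}=(\cD t^{1-\alpha})^{n-1}.
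\]
Together with \eqref{eq:layer}, this yields $|G\setminus E|\lesssim\cD t^{1-\alpha}=\cD^{1/\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\sigma=\sigma_p\in[0,1)$ and $\ell(x)\coloneqq(1-x_n^2)^{1/(1+\sigma)}$. Then $E=\{|x_n|<1,\ |x'|<\ell\}$ is convex, $B_{1/2}(0)\subset E\subset B_1(0)$, and
\begin{equation}\label{eq:tips}
|E\cap\{\ell<r\}|\lesssim r^{n+\sigma}\qquad\text{for all }r>0.
\end{equation}
Put $\kappa\coloneqq(n+\sigma)/p$ and $k\coloneqq n+\sigma-\kappa>0$. The formula for $\sigma_p$ in \eqref{eq:theta} can be rewritten as
\begin{equation}\label{eq:k}
\beta k=n-1+2\sigma,\qquad\text{or equivalently}\qquad\sigma-1=(\beta-1)k-\kappa.
\end{equation}
For a large constant $K$ we define
\[
h\coloneqq1+\dist(\cdot,E)^\alpha,\qquad f\coloneqq\begin{cases}1+K\ell^{-\kappa}&\text{in }E,\\1&\text{in }\R^n\setminus E.\end{cases}
\]
Then $f$ is lower semicontinuous, and $f\in L^{p,\infty}_\loc$ by \eqref{eq:tips}. No constant below depends on $K$.

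\emph{Step 1: The gain from removing volume.} On $\{|x_n|<1\}$ consider the smooth field
\[
X\coloneqq\frac1\lambda\big((1+\sigma)\ell^{\sigma-1}x',\,2x_n\big),\qquad\lambda\coloneqq\big((1+\sigma)^2\ell^{2\sigma}+4x_n^2\big)^{1/2}.
\]
Away from the poles, $|X|\le1$ on $\overline E$ and $X=\nu_E$ on $\partial E$. The function $\lambda$ depends only on $x_n$, is bounded above and away from zero, and satisfies $|\partial_n\lambda|\lesssim\ell^{\sigma-1}$. Hence $|\Div X|\lesssim\ell^{\sigma-1}$, which is integrable on $E$ by \eqref{eq:tips}. Let $F$ have finite perimeter. We apply the divergence theorem on $E$ and on $F\cap E$. Cutting off in balls of radius $\rho$ around the poles produces an error $O(\rho^{n-1})$, which vanishes as $\rho\to0$. Thus
\[
P(E)-P(F\cap E)\le\int_{E\setminus F}\Div X\,dx\lesssim\int_{E\setminus F}\ell^{\sigma-1}\,dx.
\]
Split the last integral at $\ell=r$. By \eqref{eq:tips} and \eqref{eq:k}, the part where $\ell<r$ is $\lesssim r^{\beta k}$. Where $\ell\ge r$, we have $\ell^{\sigma-1}\le r^{(\beta-1)k}f/K$. Choosing $r^k=V_f(E\setminus F)/K$, we arrive at
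\begin{equation}\label{eq:inner}
P(E)-P(F\cap E)\lesssim K^{-\beta}\,V_f(E\setminus F)^\beta.
\end{equation}

\emph{Step 2: Minimality.} Let $V_f(F)=V_f(E)$ and $P_h(F)<\infty$. Then $F$ has finite measure and finite perimeter, and $V_f(E\setminus F)=|F\setminus E|$. Put $\cD\coloneqq P_h(F\cup E)-P(E)$. The weighted perimeter is submodular and $h=1$ on $\overline E$, so
\[
P_h(F)\ge P_h(F\cup E)+P_h(F\cap E)-P_h(E)=\cD+P(F\cap E).
\]
If $\cD>P(E)$, then $P_h(F)>P(E)=P_h(E)$. Otherwise, \eqref{eq:inner} and Lemma~\ref{lem:outer} give
\[
P(E)-P(F\cap E)\le CK^{-\beta}|F\setminus E|^\beta\le CK^{-\beta}\cD\le\cD,
\]
provided that $K$ is large. Again $P_h(F)\ge P_h(E)$, and so $E$ is isoperimetric.
\end{proof}

\end{document}
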